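\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\bf Graviton widths and a 23 TeV limit on the gravity scale
in the Randall-Sundrum scenario with a small curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Randall-Sundrum scenario with a small curvature $\kappa$ (RSSC model), a TeV graviton has thousands or millions of open decay channels into lighter gravitons and the radion. We prove that, at every Kaluza-Klein level, the tree-level two-body widths of these channels add up to less than $0.154\,\kappa m_n^2/\Lambda_\pi^2$. For a heavy graviton this is a fraction below $1.65\,\kappa/m_n$ of the Standard Model width. The result gives a lower bound on the dilepton and diphoton signals at the LHC. We show that for $M_5\leq 23$ TeV and $0.1\ \mathrm{GeV}\leq\kappa\leq 5$ GeV the diphoton signal exceeds, in every bin, a spectrum which the CMS Collaboration has excluded at 95\% C.L. Under the usual rule that such a signal is also excluded, the Drell-Yan limit $M_5>6.84$ TeV is raised to $M_5>23$ TeV. A limit of 22 TeV holds up to $\kappa=13$ GeV, where the existing limits from resolved resonances begin.
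\end{abstract}

\section{Gravitons and their widths in the RSSC model}

In Ref.~\cite{K13}, Kisselev studied the Drell-Yan (DY) process in the small-curvature version \cite{GPS,KP} of the Randall-Sundrum model \cite{RS}. From the LHC data at 7 and 8 TeV he obtained the limit $M_5>6.84$ TeV on the 5-dimensional gravity scale, for curvatures between a hundred MeV and a few GeV. The limit was found not to depend on $\kappa$, with only the decays into Standard Model (SM) particles included in the graviton widths. Below we bound the omitted part of the widths, and use this bound to derive a stronger limit from published 13 TeV results.

Let us first fix the notation. Between the branes the metric is
\begin{equation}
ds^2=z^{-2}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad z=e^{\kappa(y-\pi r_c)},\qquad 0\leq y\leq\pi r_c ,
\end{equation}
with signature $(-,+,+,+,+)$. The SM fields live at $z=1$. Each massive Kaluza-Klein (KK) graviton couples to their energy-momentum tensor with strength $1/\Lambda_\pi$. The scales are those of Ref.~\cite{K13}:
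\begin{equation}\label{scales}
\bar M_{\rm Pl}^2=\frac{\bar M_5^3}{\kappa}\left(e^{2\pi\kappa r_c}-1\right),\qquad
\Lambda_\pi^2=\frac{\bar M_5^3}{\kappa},\qquad M_5=(2\pi)^{1/3}\bar M_5 .
\end{equation}
As usual, we set $e^{-\pi\kappa r_c}$ to zero in the wave functions. Then the masses and profiles are
\begin{equation}\label{modes}
m_n=x_n\kappa,\qquad \psi_n(z)=z^2\frac{J_2(x_nz)}{J_2(x_n)},\qquad
2\int_0^1\frac{dz}{z^3}\,\psi_n\psi_k=\delta_{nk},
\end{equation}
where $x_1<x_2<\dots$ are the positive zeros of $J_1$. The spectrum also contains the radion, and the massless graviton, which decouples in this limit. We assume that there are no other bulk fields.

Well above the top-pair threshold, the width into SM particles is \cite{HLZ,GKMTU}
\begin{equation}\label{SMwidth}
\Gamma_n^{\rm SM}=\eta\,\frac{m_n^3}{\Lambda_\pi^2},\qquad \eta=\frac{283}{960\pi}\simeq0.0938 .
\end{equation}
The $n$th graviton can also decay into about $n^2/4$ pairs of lighter bulk states. Let $\Gamma_n^{\rm bulk}$ be the sum of these tree-level widths. For $m_n=1$ TeV and $\kappa=100$ MeV we have $n\simeq3000$, so this sum must be controlled.

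Several results on such decays are known. In the related clockwork model they were found to dominate at small curvature \cite{GKMTU}. De Giorgi and Vogl \cite{dGV} obtained a partial width which is much smaller near threshold. Their formula was confirmed in \cite{Chivukula}, and extended to general warp factors by Lee, Randall and Riojas \cite{LRR} and by Langhoff \cite{Langhoff}. Ref.~\cite{LRR} also estimates the sum over graviton pairs to be of order $\kappa m_n^2/\Lambda_\pi^2$, using the asymptotic form of the couplings. Numerical branching fractions of at most 1--1.5\% were reported in \cite{dGMS} for $m_1\geq5$ GeV. We shall replace these estimates by an inequality with an explicit constant, valid for all $n$ and including the radion.

Consider the decay $n\to j+k$ with $j\leq k$, and put
\begin{gather}
a=x_n,\qquad b=x_j,\qquad c=x_k,\qquad \Delta=a-b-c>0,\nonumber\\
\lambda(a,b,c)=\Delta\,(\Delta+2b)(\Delta+2c)(a+b+c).
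\end{gather}
The known width for two final gravitons is \cite{dGV,Chivukula,LRR,Langhoff}
\begin{equation}\label{known}
\Gamma_{n\to jk}=\frac{\kappa^3}{\Lambda_\pi^2}\,\frac{\chi_{njk}^2}{1+\delta_{jk}}\,
\frac{\lambda^{5/2}P(a,b,c)}{17280\,\pi\,a^7b^4c^4},\qquad
\chi_{njk}=2\int_0^1\frac{dz}{z^3}\,\psi_n\psi_j\psi_k .
\end{equation}
Here
\begin{equation}\label{P}
P=s_1^4+22s_1^2s_2+76s_2^2+90s_1s_3 ,
\end{equation}
and $s_1,s_2,s_3$ are the elementary symmetric polynomials in $a^2,b^2,c^2$. Let us define $\rho_{njk}$ by
\begin{equation}\label{rho}
\chi_{njk}=\frac{48\,a^2b^2c^2}{\lambda^2}\,\rho_{njk}.
\end{equation}
Then the inverse powers of the final masses cancel:
\begin{equation}\label{unified}
\Gamma_{n\to jk}=\frac{2\kappa^3}{15\pi\Lambda_\pi^2}\,\frac{\rho_{njk}^2}{1+\delta_{jk}}\,
\frac{P(a,b,c)}{a^3\lambda^{3/2}} .
\end{equation}

Three facts allow us to sum these widths.

(i) Give the radion the index 0, with $x_0=0$. Then Eq.~\eqref{unified} also holds for the channels with one or two massless radions, with $\rho_{n0k}=1$ exactly (Appendix~A).\footnote{A radion mass which leaves the vertices unchanged can only reduce these widths.}

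(ii) For \emph{every} open channel with two gravitons (Appendix~B),
\begin{equation}\label{rhobound}
\rho_{njk}^2<2 .
\end{equation}

(iii) For $0\leq b\leq c$ and $\Delta>0$ (Appendix~B),
\begin{equation}\label{Pbound}
\frac{P(a,b,c)}{a^3\lambda^{3/2}}\leq\frac{24\,a^2}{[\Delta(\Delta+2b)]^{3/2}} .
\end{equation}

We also use standard properties of the zeros \cite{Watson}. One has $x_{j+1}-x_j>\pi$ for $j\geq0$, and the numbers $d_j=\pi(j+\frac14)-x_j$ decrease to zero, with $d_1<0.1$.

For $j=0$ we get $\Delta>\pi(n-k)$. The sum of $\Delta^{-3}$ over the radion channels is therefore less than $\zeta(3)/\pi^3$.

For $j\geq1$, put $l=n-j-k$. Then $\Delta=\pi(l-\frac14)+d_j+d_k-d_n$. The channel is open if and only if $l\geq1$, and in that case
\begin{equation}\label{gaps}
\Delta>\pi(l-\tfrac14),\qquad \Delta+2b=x_n-x_k+x_j>\pi(l+2j).
\end{equation}
By convexity, $\sum_{j\geq1}(l+2j)^{-3/2}\leq\int_{1/2}^\infty(l+2t)^{-3/2}dt=(l+1)^{-1/2}$. Since $(l-\frac14)^3(l+1)\geq l^4$ for $l\geq2$, we have
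\begin{equation}
\sum_{l\geq1}(l-\tfrac14)^{-3/2}(l+1)^{-1/2}<1.089+\zeta(2)-1<1.734 .
\end{equation}
As a result, for all $n$,
\begin{equation}\label{main}
\Gamma_n^{\rm bulk}\leq\frac{16}{5\pi^4}\,[\zeta(3)+2\cdot1.734]\,\frac{\kappa m_n^2}{\Lambda_\pi^2}
<0.154\,\frac{\kappa m_n^2}{\Lambda_\pi^2}.
\end{equation}
Wherever Eq.~\eqref{SMwidth} applies, this means
\begin{equation}\label{ratio}
\frac{\Gamma_n^{\rm bulk}}{\Gamma_n^{\rm SM}}<1.65\,\frac{\kappa}{m_n}.
\end{equation}

The power of $\kappa/m_n$ cannot be improved. For $j=0$ and fixed $l=n-k$, the width \eqref{unified} is asymptotic to $3\kappa m_n^2/(\pi^4l^3\Lambda_\pi^2)$ as $n\to\infty$. Thus the massless radion alone contributes $3\zeta(3)/\pi^4\simeq0.037$ to the constant in \eqref{main}. As a check, for $n=2$ only radion channels are open, and Eq.~\eqref{unified} gives $\Gamma_2^{\rm bulk}/\Gamma_2^{\rm SM}=1.1\%$. This is consistent with the numerical results of \cite{dGMS}.

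\section{Graviton signal in dilepton and diphoton production at the LHC}

The graviton amplitudes for $q\bar q,\,gg\to l^+l^-,\,\gamma\gamma$ are fixed kinematical factors multiplied by one function of the invariant mass $m$ of the pair,
\begin{equation}\label{S}
\mathcal S(m)=\frac1{\Lambda_\pi^2}\sum_{n\geq1}\frac1{m^2-m_n^2+im_n\Gamma_n},\qquad
\Gamma_n=\Gamma_n^{\rm SM}+\Gamma_n^{\rm bulk}.
\end{equation}
The kinematical factors are common to all models with a universally coupled spin-2 exchange. At fixed $m$, two such models have the same angular distributions and the same mixture of initial partons. Hence the parton densities and acceptances cancel in the ratio of their signals, which equals the ratio of their $|\mathcal S|^2$.

Consider masses $m\geq m_0$, with $m_0$ near 1 TeV. The area of a peak in $|\mathcal S|^2$ is inversely proportional to its width. By \eqref{ratio}, we therefore obtain a lower bound on the signal if we put
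\begin{equation}\label{eps}
\Gamma_n=(1+\delta)\,\Gamma_n^{\rm SM},\qquad \delta=1.65\,\frac{\kappa}{m_0}.
\end{equation}
The average over one level spacing then obeys (Appendix~C)
\begin{equation}\label{lower}
\langle|\mathcal S|^2\rangle\geq\frac{1-\varepsilon}{1+\delta}\;\frac1{2\eta\bar M_5^3m^5},\qquad
\varepsilon=\frac{\eta(1+\delta)}2\left(\frac m{\bar M_5}\right)^3 .
\end{equation}
The leading factor $1/(2\eta\bar M_5^3m^5)$ is the known continuum expression \cite{GPS,Franceschini}. The mean of $\mathcal S$ is imaginary at leading power in $\kappa/m$, so it does not interfere with the SM Born amplitude. For the DY process, Eq.~\eqref{ratio} shows that the bulk decays omitted in \cite{K13} reduce the signal above 1 TeV by less than $0.17\%\times(\kappa/1\ \mathrm{GeV})$.

Now we turn to the data. The CMS Collaboration searched for a non-resonant diphoton excess in 138 fb$^{-1}$ at 13 TeV \cite{CMS}. One of the tested signals was built from the pure graviton term with $|\mathcal S|=4\pi/\Lambda_T^4$ \cite{GRW}, multiplied by
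\begin{equation}\label{template}
\theta(m-k_0)\,\frac{30\Lambda_T^8}{283\pi M_0^3m^5}\,\frac{\sqrt{1-k_0^2/m^2}}{D(m)},
\end{equation}
where
\begin{equation}\label{D}
D(m)=1+\frac{2975}{283\cdot2^8}\left(1-\frac{k_0}m\right)^9\sqrt{\frac m{k_0}} .
\end{equation}
This is Eq.~(3) of \cite{CMS}, with its parameters $k,M_5$ renamed $k_0,M_0$. The fit uses bins of 100 GeV above 1 TeV. CMS excludes $M_0<8.0$ TeV at 95\% C.L. for $0.2\ \mathrm{GeV}\leq k_0\leq2.0$ TeV.

The factor $D$ was meant to describe cascade decays in the clockwork model, according to the calculation \cite{GKMTU} which is disputed in \cite{LRR}. Its origin does not matter here, since Eq.~\eqref{template} defines a spectrum which the data reject. We are free to choose $k_0$ \emph{independently} of the RSSC curvature, and we take
\begin{equation}
k_0=0.2\ \mathrm{GeV},\qquad M_0=8.0\ \mathrm{TeV}.
\end{equation}
Because $16\pi^2\cdot30/(283\pi)=1/(2\eta)$, the rejected spectrum satisfies
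\begin{equation}\label{upper}
|\mathcal S|^2_{\rm CMS}\leq\frac1{2\eta M_0^3m^5D(m)} .
\end{equation}
Dividing \eqref{lower} by \eqref{upper}, we get
\begin{equation}\label{compare}
\frac{\langle|\mathcal S|^2\rangle}{|\mathcal S|^2_{\rm CMS}}\geq
\frac{M_0^3}{\bar M_5^3}\,\frac{(1-\varepsilon)D(m)}{1+\delta}.
\end{equation}

The mass resolution quoted in \cite{CMS} is 1--2\%. To allow for migration into the first bin, we take $m_0=0.95$ TeV. Then $D(m_0)=3.8248$, and $d\ln D/d\ln m\geq(D-1)/(2D)>0.36$ for $m\geq m_0$.

Let $\bar M_5\geq12$ TeV. Up to the kinematical limit $m=13$ TeV, and for $\kappa\leq13$ GeV, we have $\varepsilon<0.062$. Hence $-d\ln(1-\varepsilon)/d\ln m<0.2$. The right-hand side of \eqref{compare} thus increases with $m$, and its minimum is at $m_0$, where $\varepsilon<3\cdot10^{-5}$. Smaller values of $\bar M_5$ only increase the signal (Appendix~C).

A bin contains a finite number of peaks, so its content differs from the continuum value by a fraction of at most $\xi$. With the Gaussian detector model of Appendix~C,
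\begin{equation}\label{xi}
\xi<10^{-4}\quad(\kappa\leq5\ \mathrm{GeV}),\qquad \xi<0.09\quad(\kappa\leq13\ \mathrm{GeV}).
\end{equation}
It follows that the RSSC signal is at least as large as the excluded one \emph{in every bin} if
\begin{equation}\label{condition}
\bar M_5^3\leq1958\ \mathrm{TeV}^3\times\frac{1-\xi}{1+1.65\,\kappa/(950\ \mathrm{GeV})}.
\end{equation}
The right-hand side exceeds $1940\ \mathrm{TeV}^3$ for $\kappa\leq5$ GeV, and $1740\ \mathrm{TeV}^3$ for $\kappa\leq13$ GeV.

The last step is the usual rule of reinterpretation: a signal which exceeds an excluded one in every bin is excluded. For fixed backgrounds $B_i$ it can be justified as follows. CMS sets a Bayesian limit on the strength $\mu$ of its template $S_i$. An additional event in bin $i$ multiplies the posterior by $\mu S_i+B_i$, which increases with $\mu$. So the upper limit is a nondecreasing function of each count. Poisson counts grow stochastically with their means. Therefore a limit as low as the observed one is no more probable in the RSSC model than for the excluded template.

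We have not repeated the CMS fit, and we \emph{assume} that the rule remains valid with its nuisance parameters. Note that the ratio \eqref{compare} grows with $m$, so the surplus over the template is relatively largest where the background is smallest.

\section{Conclusions}

We have proved the bound \eqref{main} on the two-body decays of any KK graviton into gravitons and radions. It turns the $\kappa$-independence of the dilepton and diphoton branching fractions into a statement with an explicit error.

By combining this bound with the CMS result \cite{CMS}, we find from \eqref{condition} and \eqref{scales}, at 95\% C.L.,
\begin{align}
M_5&>23\ \mathrm{TeV}\quad(\bar M_5>12.4\ \mathrm{TeV}), & 0.1\ \mathrm{GeV}&\leq\kappa\leq5\ \mathrm{GeV},\label{limit1}\\
M_5&>22\ \mathrm{TeV}\quad(\bar M_5>12.0\ \mathrm{TeV}), & 5\ \mathrm{GeV}&<\kappa\leq13\ \mathrm{GeV}.\label{limit2}
\end{align}
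The first limit is equivalent to $\Lambda_\pi>1390\ \mathrm{TeV}\,(1\ \mathrm{GeV}/\kappa)^{1/2}$. These limits are a reinterpretation of a published search. They rest on a leading-order signal (as in \cite{CMS}), on the detector model behind \eqref{xi}, and on the statistical rule stated in Section~2.

The limit \eqref{limit1} is 3.4 times that of Ref.~\cite{K13}, which corresponds to a signal smaller by a factor of 38. It also exceeds the projected DY discovery reach: 10.16 TeV for 30 fb$^{-1}$ \cite{K13}, and 17.8 and 21.6 TeV for 1000 and 3000 fb$^{-1}$ \cite{K12}.

It has been known that the same searches constrain the clockwork (linear dilaton) and RSSC models \cite{Baryakhtar,GKMTU}. The CMS value of 8.0 TeV, taken directly as a limit on $\bar M_5$, would give $M_5>14.8$ TeV. The survey \cite{IJ} puts the present limits in low-curvature models at about 10 TeV for the reduced scale, i.e.\ $M_5\approx18$ TeV. Our gain comes from the fact that the CMS template is suppressed by $D>3.8$, while the RSSC signal is not. We used only the numerical exclusion stated in the text of \cite{CMS}. Other points of its exclusion contour can be treated in the same way and may give a somewhat higher value, as may a dedicated fit.

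Searches for resolved peaks \cite{ATLAS,dGMS} are complementary to our result. Ref.~\cite{dGMS} finds lower limits on $\Lambda_\pi$ of 400--800 TeV for level spacings of 40--150 GeV, and we do not improve on them. That analysis stops at a spacing of 40 GeV, below which the tower merges into a continuum, and leaves smaller spacings open. Since the spacing is $\pi\kappa$, Eqs.~\eqref{limit1} and \eqref{limit2} cover the remaining range down to $\kappa=100$ MeV. To our knowledge, they are the strongest collider limits stated for the RSSC model in this range.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{A Decays with radion emission}

The radion vertices are known \cite{dGV,Chivukula}. We derive them here to fix the normalization and to bring the widths to the form \eqref{unified}. Following \cite{CGR}, take
\begin{gather}
ds^2=z^{-2}e^{-2u}g_{\mu\nu}dx^\mu dx^\nu+(1+2u)^2dy^2,\nonumber\\
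u=\frac{z^2r(x)}{\sqrt6\,\Lambda_\pi},\qquad
g_{\mu\nu}=\eta_{\mu\nu}+\frac2{\Lambda_\pi}\sum_n\psi_nh^{(n)}_{\mu\nu}.
\end{gather}
Since $\partial_yu=2\kappa u$, the extrinsic curvature of a slice of constant $y$ is $-\kappa+g^{-1}\partial_yg/[2(1+2u)]$. In the Gauss-Codazzi form of the action, the terms containing the constant $-\kappa$ combine with the bulk cosmological term into a total derivative. It is cancelled by the brane tensions. There remains
\begin{align}
\mathcal L=\Lambda_\pi^2\int_0^1\frac{dz}{z^3}\sqrt{-g}\,\Big\{&e^{-2u}(1+2u)R[g]-6e^{-2u}(1-2u)\,g^{\mu\nu}\partial_\mu u\,\partial_\nu u\nonumber\\
&+\frac{\kappa^2e^{-4u}}{4(1+2u)}\left[(\mathrm{tr}\,g^{-1}\partial_zg)^2-\mathrm{tr}\,(g^{-1}\partial_zg)^2\right]\Big\}.
\end{align}
The fields $h^{(n)}$ and $r$ are canonically normalized. The coefficient of $R[g]$ has no term linear in $u$, and $R[g]$ has no term linear in a transverse traceless field. So the cubic vertices with both gravitons and radions are
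\begin{equation}\label{vertices}
\frac{\sqrt6\,\kappa^2}{\Lambda_\pi}\,r\sum_{n,k}h^{(n)}_{\mu\nu}h^{(k)\mu\nu}\!\int_0^1\!\frac{dz}z\,\psi_n'\psi_k'
+\frac2{\Lambda_\pi}\sum_nh^{(n)\mu\nu}\partial_\mu r\,\partial_\nu r\!\int_0^1\!dz\,z\,\psi_n .
\end{equation}

For a positive zero $x$ of $J_1$, define $A_x=J_2(xz)/J_2(x)$ and $B_x=J_1(xz)/J_2(x)$. Then
\begin{equation}\label{AB}
A_x'=xB_x-\frac2zA_x,\qquad B_x'=\frac1zB_x-xA_x,\qquad A_x(1)=1,\quad B_x(1)=0,
\end{equation}
and $\psi_n'=az^2B_a$. For $a\neq c$, let
\[
Q=\int_0^1\! z^3B_aB_c\,dz,\quad \tilde Q=\int_0^1\! z^3A_aA_c\,dz,
\]
\[
X=\int_0^1\! z^2B_aA_c\,dz,\quad Y=\int_0^1\! z^2A_aB_c\,dz.
\]
We integrate the derivatives of $z^2A_aA_c$, $z^2B_aB_c$, $z^3B_aA_c$ and $z^3A_aB_c$, and use the orthogonality relations $\int_0^1zA_aA_c\,dz=\int_0^1zB_aB_c\,dz=0$. This gives, in turn,
\begin{equation}
aX+cY=1,\quad cX+aY=0,\quad 2X=a\tilde Q-cQ,\quad 2Y=c\tilde Q-aQ .
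\end{equation}
Hence $Q=4ac/(a^2-c^2)^2$, and the amplitude for $n\to k+r$ is
\begin{equation}
\mathcal M=\frac{8\sqrt6\,\kappa^2a^2c^2}{\Lambda_\pi(a^2-c^2)^2}\,e^{(n)}_{\mu\nu}e^{(k)*\mu\nu}.
\end{equation}

Let $\gamma=(a^2+c^2)/(2ac)$ be the Lorentz factor of the final graviton. The product of the polarization tensors equals $1$, $\gamma$ and $(2\gamma^2+1)/3$ for helicities $\pm2$, $\pm1$ and $0$. The sum of its squares is
\begin{equation}
\frac{4\gamma^4+22\gamma^2+19}9=\frac{P(a,0,c)}{36a^4c^4}.
\end{equation}
With the final momentum $q=\kappa(a^2-c^2)/(2a)$, we obtain
\begin{equation}
\Gamma_{n\to0k}=\frac q{40\pi m_n^2}\sum|\mathcal M|^2=\frac{2\kappa^3}{15\pi\Lambda_\pi^2}\,\frac{P(a,0,c)}{a^3(a^2-c^2)^3}.
\end{equation}

The second vertex in \eqref{vertices} is that of a real brane scalar, multiplied by $2J_3(a)/[aJ_2(a)]=8/a^2$. The width into a massless brane scalar is $m_n^3/(960\pi\Lambda_\pi^2)$ \cite{HLZ}, so
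\begin{equation}
\Gamma_{n\to00}=\frac{\kappa^3}{15\pi a\Lambda_\pi^2}.
\end{equation}
Both results coincide with \eqref{unified} at $\rho=1$. A radion mass lowers the final momenta and $\gamma$, and therefore both widths.

\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}
\section*{B Bounds on the three-graviton coupling and on the kinematical factor}

Let us prove \eqref{rhobound}. With all integrals taken over $0<z<1$, put
\[
T=\int z^3A_aA_bA_c\,dz=\frac{\chi_{njk}}2,\qquad T_a=\int z^3A_aB_bB_c\,dz,
\]
\[
U=\int z^2B_aB_bB_c\,dz,
\]
and define $T_b$, $T_c$ by permutation. By \eqref{AB}, integration of $(z^3B_aA_bA_c)'$ gives $aT=bT_c+cT_b$. This equation and its permutations yield the familiar relation (see, e.g., \cite{Langhoff})
\begin{equation}
T_a=\frac{b^2+c^2-a^2}{2bc}\,T .
\end{equation}
Integration of $(z^3B_aB_bB_c)'$ gives $6U=aT_a+bT_b+cT_c=-\lambda T/(2abc)$. Comparing with \eqref{rho}, we find the exact formula
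\begin{equation}\label{rhoU}
\rho_{njk}=-\frac{\lambda}{2abc}\,U .
\end{equation}

The integrand of $U$ oscillates, and we remove the oscillations by deforming the contour. For real $z$ it is the real part of
\begin{equation}
F(z)=z^2\,\frac{H_1^{(1)}(az)}{J_2(a)}\,B_b(z)B_c(z).
\end{equation}
This function is analytic in the half-strip $0<\mathrm{Re}\,z<1$, $\mathrm{Im}\,z>0$, and is $O(z^3)$ at the origin. It decays exponentially at infinity, because $\Delta>0$. On the imaginary axis $F$ is real, since $H_1^{(1)}(it)=-(2/\pi)K_1(t)$ and $J_1(it)=iI_1(t)$. That side of the strip does not contribute to $\mathrm{Re}\int F\,dz$. Thus
\begin{equation}\label{contour}
|U|\leq\int_0^\infty|F(1+it)|\,dt .
\end{equation}

For $0\leq\arg w\leq\pi/2$ we have Hankel's representation \cite{Watson}
\begin{equation}
H_1^{(1)}(w)=\sqrt{\frac2{\pi w}}\,\frac{e^{i(w-3\pi/4)}}{\Gamma(3/2)}\int_0^\infty e^{-v}v^{1/2}\left(1+\frac{iv}{2w}\right)^{1/2}dv .
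\end{equation}
The last factor has modulus at most $1+v/(4|w|)$. Therefore
\[
|H_1^{(1)}(w)|\leq\sqrt{\frac2{\pi|w|}}\;e^{-\mathrm{Im}\,w}\left(1+\frac3{8|w|}\right).
\]
At a zero of $J_1$, the Wronskian relation gives $1/|J_2(a)|=\frac12\pi a|H_1^{(1)}(a)|$. Hence, for $z=1+it$,
\begin{equation}\label{Hbound}
\left|\frac{H_1^{(1)}(az)}{J_2(a)}\right|\leq\left(1+\frac3{8a}\right)^2|z|^{-1/2}e^{-at}.
\end{equation}

Next, by Bessel's equation, $f(t)=z^{1/2}B_b(z)$ satisfies
\begin{equation}
f(t)=t\dot f(0)+\int_0^t(t-t')\left[b^2-\frac3{4(1+it')^2}\right]f(t')\,dt',\qquad|\dot f(0)|=b .
\end{equation}
Since $b>3.83$, the modulus of the bracket is at most $b^2+\frac34\leq\tilde b^2$, where $\tilde b=b+0.1$. Iterating the equation and bounding each term, we get
\begin{equation}\label{Bbound}
|B_b(z)|\leq|z|^{-1/2}\,\frac b{\tilde b}\,\sinh\tilde bt .
\end{equation}
The same holds for $B_c$, with $\tilde c=c+0.1$.

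The power of $|z|$ which is left in \eqref{contour} is $(1+t^2)^{1/4}\leq e^{t/4}$. Put $\tilde a=a-\frac14$ and use
\begin{equation}
\int_0^\infty e^{-\tilde at}\sinh\tilde bt\,\sinh\tilde ct\,dt=\frac{2\tilde a\tilde b\tilde c}{\lambda(\tilde a,\tilde b,\tilde c)} .
\end{equation}
The integral converges, since $\Delta>3\pi/4$ by \eqref{gaps}. Equations \eqref{rhoU}, \eqref{contour}, \eqref{Hbound} and \eqref{Bbound} now give
\begin{equation}
|\rho_{njk}|\leq\left(1+\frac3{8a}\right)^2\frac{\lambda(a,b,c)}{\lambda(\tilde a,\tilde b,\tilde c)} .
\end{equation}
The four factors of $\lambda(a,b,c)$ exceed $2.35$, $10$, $10$ and $17.6$, and $a>10$. The shifts reduce these factors by $0.45$, $0.25$, $0.25$ and $0.05$. Finally,
\begin{equation}
|\rho_{njk}|\leq1.0375^2\cdot\frac{2.35}{1.9}\left(\frac{10}{9.75}\right)^2\frac{17.6}{17.55}<1.41<\sqrt2 .
\end{equation}
Note that for $\Delta\ll b,c$, Eq.~\eqref{rho} with $\rho=1$ becomes $\chi=3/(4\Delta^2)$. This is the asymptotic form used in \cite{LRR}.

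Now let us prove \eqref{Pbound}. By homogeneity we may set $a=1$, and the claim becomes
\begin{equation}\label{claim}
P(1,b,c)\leq24\,[(1+c)^2-b^2]^{3/2}.
\end{equation}
The left side increases with $b$ and the right side decreases. So it is enough to take $b=\min(c,1-c)$.

For $c\leq\frac12$ we have $P(1,c,c)=1+52c^2+616c^4+780c^6+180c^8$. By convexity this is at most $1+129c$. The right side of \eqref{claim} is $24(1+2c)^{3/2}$. It lies above its tangent at $c=\frac12$, and hence above $16+101c\geq1+129c$.

For $c\geq\frac12$, put $v=c(1-c)\leq\frac14$. The claim reads
\begin{equation}\label{quartic}
1-4v+7v^2-5v^3+v^4\leq\tfrac{16}{15}\,c^{3/2}.
\end{equation}
Since $c\geq1-2v$, we have $c^{3/2}\geq1-3v+\frac32v^2$. So the left side of \eqref{quartic} exceeds $c^{3/2}$ by at most $-v+\frac{11}2v^2-5v^3+v^4$. This function is convex on $[0,\frac14]$, and is below $0.02$ at both ends. As $c^{3/2}/15>0.023$, Eq.~\eqref{quartic} follows.

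\setcounter{equation}{0}
\renewcommand{\theequation}{C.\arabic{equation}}
\section*{C Averaging over the graviton peaks}

For separated peaks, Eq.~\eqref{S} gives
\begin{equation}\label{comb}
|\mathcal S|^2=\sum_n\frac{\pi\,\delta(m^2-m_n^2)}{\Lambda_\pi^4m_n\Gamma_n}
=\frac{\pi\kappa}{2\eta\bar M_5^3m^5}\sum_n\frac{\Gamma_n^{\rm SM}}{\Gamma_n}\,\delta(m-m_n).
\end{equation}
The level spacing is $\pi\kappa$, up to a relative correction $3\kappa^2/(8m^2)<10^{-4}$ which does not affect the quoted limits. This yields \eqref{lower} without the factor $1-\varepsilon$.

To include the overlap of the peaks, we use the closed form of the sum \eqref{S} for $\kappa\ll m,\bar M_5$ \cite{K06,K13}. With the widths \eqref{eps} it is
\begin{equation}
\mathcal S=-\frac{\tan(\phi+i\varepsilon)}{2\bar M_5^3m},\qquad\phi=\frac m\kappa+\frac\pi4 .
\end{equation}
From the expansion $\tan(\phi+i\varepsilon)=i\,[1+2\sum_{p\geq1}(-1)^pe^{2ip\phi-2p\varepsilon}]$ we find
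\begin{equation}
\langle\mathcal S\rangle=-\frac i{2\bar M_5^3m},\qquad
\langle|\mathcal S|^2\rangle=\frac{2\coth2\varepsilon-1}{4\bar M_5^6m^2}.
\end{equation}
The inequality $2\coth2\varepsilon\geq1/\varepsilon$ gives \eqref{lower}.

At fixed $m$, the mean signal is proportional to $w^2(2\coth w-1)$, with $w=2\varepsilon\propto\bar M_5^{-3}$. Since $w/\sinh^2w\leq\coth w$, its derivative is at least $2w(\coth w-1)>0$. So the signal grows as $\bar M_5$ decreases.

It remains to estimate the effect of binning. We model the resolution by a Gaussian of width $\sigma_m\geq10$ GeV. Across a bin of width $W=100$ GeV, we approximate the smooth part of the spectrum by $e^{-m/L}$ with $L\geq W$. At 1 TeV this allows a fall as steep as $m^{-10}$.

The periodic factor $|\mathcal S|^2/\langle|\mathcal S|^2\rangle$ is nonnegative and has mean one. So its $p$th harmonic, of frequency $\omega=2p/\kappa$, has amplitude at most 2. Smearing multiplies this amplitude by $\exp(-2p^2\sigma_m^2/\kappa^2)$. Averaging over the bin with the weight $e^{-m/L}$ multiplies it by at most $\coth(W/2L)/(\omega L)<2.2/(\omega W)$. As a result,
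\begin{equation}
\xi\leq\frac{2.2\,\kappa}W\sum_{p\geq1}\frac1p\,e^{-2p^2\sigma_m^2/\kappa^2}.
\end{equation}
The right-hand side increases with $\kappa$. It is below $4\cdot10^{-5}$ at $\kappa=5$ GeV and below $0.09$ at $\kappa=13$ GeV, which gives \eqref{xi}.

\end{document}
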